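\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,url}
\usepackage{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
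\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Hom of finite injective dimension]{Hom of finite injective dimension: sharp freeness criteria and the Gorenstein property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative Noetherian local ring of dimension $d$. We determine all pairs of finitely generated modules $M,N$ such that $\Hom_R(M,N)$ is nonzero of finite injective dimension and $\Ext^i_R(M,N)=0$ for $1\le i\le\max\{1,d-1\}$. In particular, $M$ is then free if $N=M$ or if $\depth(N)<d$. The range of vanishing is sharp for every $d\ge1$. Without any vanishing of Ext, we prove that $R$ is Gorenstein as soon as $\Hom_R(M,M)$ has finite injective, or even Gorenstein injective, dimension for some $M\ne0$. This answers two questions of Ghosh and Takahashi.
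\end{abstract}
\maketitle

\section{Introduction}

\begin{setup}
Except in Corollary~\ref{cor:global}, $(R,\fm,k)$ denotes a commutative Noetherian local ring, and $d=\dim(R)$. Modules are finitely generated. We write CM for Cohen-Macaulay and MCM for maximal Cohen-Macaulay.
\end{setup}

Finite injective dimension of $\Hom_R(M,N)$ is a strong constraint on $M$, $N$ and $R$. Ghosh and Takahashi \cite[Thm.~2.5]{GT} proved that, for nonzero $M$ and $N$, it forces $M$ to be free and $N$ to have finite injective dimension, provided that $\depth(N)=d$ and $\Ext_R^{1\le i\le d}(M,N)=0$. They asked in \cite[Ques.~2.9]{GT} whether the condition on the depth is needed. We show that it is not, and that when $d\ge2$ and $\depth(N)<d$, the vanishing of $\Ext^d_R(M,N)$ is not needed either. This leads to the following classification.

\begin{customtheorem}{\ref{thm:main}}
For $R$-modules $M$ and $N$ with $\Hom_R(M,N)\ne0$, the two conditions below are equivalent.
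\begin{enumerate}[\rm(1)]
\item $\injdim_R(\Hom_R(M,N))<\infty$ and $\Ext_R^i(M,N)=0$ for $1\le i\le\max\{1,d-1\}$.
\item $\injdim_R(N)<\infty$, and either $M$ is free, or $\depth(N)=d\ge2$ and $M\cong\Gamma_\fm(M)\oplus R^r$ with $r\ge1$.
\end{enumerate}
\end{customtheorem}

\begin{customtheorem}{\ref{thm:End}}
Assume that $\injdim_R(\Hom_R(M,M))<\infty$. Then $M$ is free if and only if $\Ext_R^i(M,M)=0$ for $1\le i\le\max\{1,d-1\}$.
\end{customtheorem}

For every $d\ge1$, neither end of the range of vanishing can be removed in these theorems; see Examples~\ref{ex:low} and \ref{ex:Segre}. The second theorem belongs to the study of a conjecture of Auslander and Reiten, which over a local ring reads as follows.

\begin{conjecture}\cite{AR75}
An $R$-module $M$ with $\Ext_R^{>0}(M,M)=0$ and $\Ext_R^{>0}(M,R)=0$ is free.
\end{conjecture}

A counterexample to the original conjecture, which concerns Artin algebras, has been announced in \cite{OAI}; we know of none over a commutative ring. The earlier results closest to ours are these. (1) Ghosh and Takahashi \cite[Thm.~2.15]{GT} proved Theorem~\ref{thm:End} under the additional hypothesis $\Ext_R^{1\le i\le 2d+1}(M,R)=0$. The case $\depth(N)=d$ of Theorem~\ref{thm:main} is also theirs, and we use it; see \ref{para:known}. (2) Dey and Ghosh \cite{DG} lowered the number $2d+1$ to $\depth(R)$, and gave partial answers to \cite[Ques.~2.9]{GT}. They also proved that a module $M$ of finite G-dimension is free if $\Hom_R(M,M)\cong R$ and $\Ext_R^i(M,M)=0$ for $1\le i\le\depth(R)-1$. (3) When \emph{all} the modules $\Ext_R^{>0}(M,N)$ vanish, the freeness of $M$ follows from Foxby's formula \cite{Fo77} for the Bass series of $\RHom_R(M,N)$. Related results on Ext modules of finite injective dimension, which pass from one of the conditions $\projdim_R(M)<\infty$ and $\injdim_R(N)<\infty$ to the other, can be found in \cite{GP,ZG} and \cite[\S1]{Ki}. Theorems~\ref{thm:main} and \ref{thm:End} assume nothing about $\Ext_R^i(M,R)$, nor about the depth or the homological dimensions of $M$ and $N$.

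Ghosh and Takahashi also asked in \cite[Ques.~2.18]{GT} whether $R$ must be Gorenstein if $\Hom_R(M,M)$ has finite injective dimension for some $M\ne0$. Several cases are known (see \ref{para:earlier-Gor}). We answer the question in general, and in a stronger form. Here $\Gid$ denotes Gorenstein injective dimension.

\begin{customtheorem}{\ref{thm:Gor}}
Each of the following conditions is equivalent to $R$ being Gorenstein.
\begin{enumerate}[\rm(1)]
\item $\injdim_R(\Hom_R(M,M))<\infty$ for some $R$-module $M\ne0$.
\item $\Gid_R(\Hom_R(M,M))<\infty$ for some $R$-module $M\ne0$.
\item $\Gid_R(\Lambda)<\infty$ for some module-finite $R$-algebra $\Lambda\ne0$, not necessarily commutative.
\end{enumerate}
\end{customtheorem}

For cyclic $M$, Theorem~\ref{thm:Gor} reduces to the first of the two theorems below. The second one is used in Section~\ref{sec:free}.

\begin{theorem}[Peskine-Szpiro \cite{PS73}, Foxby-Frankild \cite{FF07}]\label{thm:cyclic}
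If $R/I$ has finite injective dimension, or more generally finite Gorenstein injective dimension, for some proper ideal $I$, then $R$ is Gorenstein.
\end{theorem}

\begin{theorem}[Peskine-Szpiro \cite{PS73}, Roberts \cite{Rob87}]\label{thm:Bass}
A local ring having a nonzero finitely generated module of finite injective dimension is CM.
\end{theorem}

\section{Criteria for freeness in arbitrary depth}\label{sec:free}

\begin{para}
Complexes are indexed homologically. A complex $X$ of free modules of finite rank is \emph{minimal} if $\partial X\subseteq\fm X$. A homotopy equivalence between minimal complexes is an isomorphism, as one sees by reducing modulo $\fm$. We write $(-)^*=\Hom_R(-,R)$. For free modules $X,Y$ and elements $\lambda\in X^*$, $y\in Y$, the map $X\to Y$ given by $x\mapsto\lambda(x)y$ is denoted by $y\otimes\lambda$. If $u$ belongs to a chosen basis, then $u^*$ is the corresponding element of the dual basis. The zero module counts as MCM.
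\end{para}

\begin{para}\label{para:known}
We use the following known results. In (1) and (2), $M$ and $N$ are nonzero, $\depth(N)=d$ and $\injdim_R(\Hom_R(M,N))<\infty$.
\begin{enumerate}[\rm(1)]
\item \cite[Thm.~2.3]{GT} If $\Hom_R(M,N)\ne0$ and $\Ext_R^{1\le i\le d-1}(M,N)=0$, then $\injdim_R(N)<\infty$ and $M\cong\Gamma_\fm(M)\oplus R^r$ with $r\ge0$.
\item \cite[Thm.~2.5]{GT} If $\Ext_R^{1\le i\le d}(M,N)=0$, then $\injdim_R(N)<\infty$ and $M$ is free.
\item (Auslander-Buchsbaum; see \cite[Thm.~19.8]{Mat}) A module of finite projective dimension whose annihilator is nonzero is annihilated by a nonzerodivisor.
\end{enumerate}
\end{para}

Our plan for the case $\depth(N)<d$ is as follows. We attach minimal complexes $F$ and $E$ to $M$ and $N$. The hypotheses produce so many chain maps between $F$ and $E$ that, when these are indecomposable and not isomorphic, the chain maps fill out a full space of triangular matrices modulo $\fm$. This lets us split a square block off one of the two complexes.

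\begin{para}\label{para:complexes}
From here until the end of the proof of Theorem~\ref{thm:three}, $R$ is complete and CM with canonical module $\omega$, and $M,N$ are indecomposable $R$-modules such that
\begin{gather*}
c:=d-\depth(N)\ge1,\qquad \injdim_R(\Hom_R(M,N))<\infty,\\
\Ext_R^i(M,N)=0\quad\text{for }1\le i\le d-1.
\end{gather*}
Let $F$ be the minimal free resolution of $M$, let $G$ be the minimal free resolution of the complex $\RHom_R(N,\omega)$, and put $E=G^*$. Both $F$ and $E$ are minimal complexes. Denote their first differentials by
\[
f:F_1\to F_0\qquad\text{and}\qquad e:E_1\to E_0.
\]
Recall that $\RHom_R(-,\omega)$ is a duality on the bounded derived category of finitely generated modules. This has three consequences.

(1) In the derived category we have $E\otimes_R\omega\cong\Hom_R(G,\omega)\simeq N$ and
\[
E\simeq\RHom_R\big(\RHom_R(N,\omega),\RHom_R(\omega,\omega)\big)\simeq\RHom_R(\omega,N).
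\]
In particular $H_i(E)=0$ for $i>0$.

(2) The largest $i$ with $\Ext_R^i(N,\omega)\ne0$ is $c$. So $E_c\ne0$, and $E_i=0$ for $i>c$. By (1), the complex $0\to E_c\to\cdots\to E_0\to0$ is a minimal free resolution of $\coker(e)$. Hence $E_0,\dots,E_c$ and $e$ are nonzero, and the kernel, image and cokernel of $e$ have finite projective dimension.

(3) Modulo homotopy, the rings of chain endomorphisms of $F$ and $E$ are $\End_R(M)$ and $\End_R(N)$. These are local, since $R$ is complete and $M,N$ are indecomposable. By minimality, the rings of chain endomorphisms of $F$ and $E$ are themselves local.

Finally, put $b_i=\rank(F_i)$ and $g_i=\rank(E_i)$. The maps of degree zero $F\to E$ and $E\to F$ form the free modules
\[
P=\bigoplus_{i=0}^c\Hom_R(F_i,E_i)\qquad\text{and}\qquad Q=\bigoplus_{i=0}^c\Hom_R(E_i,F_i).
\]
They are dual to each other under the pairing $\langle\varphi,\psi\rangle=\sum_i(-1)^i\tr(\psi_i\varphi_i)$. Let $Z\subseteq P$ be the module of chain maps $F\to E$, and let
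\[
T=\{\psi\in Q:\langle\varphi,\psi\rangle=0\text{ for all }\varphi\in Z\}.
\]
\end{para}

The splitting of copies of $\omega$ in the next proof is adapted from the proof of \cite[Thm.~2.3]{GT}.

\begin{lemma}\label{lem:summand}
\begin{enumerate}[\rm(1)]
\item $Z$ and $T$ are direct summands of $P$ and $Q$ respectively, and $\rank(Z)+\rank(T)=\sum_{i=0}^cb_ig_i$.
\item Every element of $T$ is a chain map, and $T$ contains every null-homotopic chain map $E\to F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complex $C=\Hom_R(F,E)$ consists of free modules of finite rank, with $C_0=P$ and $C_i=0$ for $i>c$. Put $X=C\otimes_R\omega\cong\Hom_R(F,E\otimes_R\omega)$. By \ref{para:complexes}(1), we have $H_{-i}(X)\cong\Ext_R^i(M,N)$ for all $i\in\mathbb Z$. Let $K$ and $B$ be the kernel and the image of $X_0\to X_{-1}$. There are exact sequences
\begin{gather}
0\to X_c\to\cdots\to X_1\to K\to\Hom_R(M,N)\to0,\label{eq:left}\\
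0\to K\to X_0\to B\to0,\label{eq:middle}\\
0\to B\to X_{-1}\to\cdots\to X_{-d}.\label{eq:right}
\end{gather}
Each $X_i$ is a finite direct sum of copies of $\omega$. The depth lemma, applied to \eqref{eq:right} and then to \eqref{eq:middle}, shows that $B$ and $K$ are MCM. By \eqref{eq:left}, $K$ has finite injective dimension. So $K$ is a direct sum of copies of $\omega$ by \cite[3.3.28]{BH93}, and $\Ext_R^1(B,K)=0$ by \cite[3.3.10]{BH93}. Thus \eqref{eq:middle} splits. Since $\Hom_R(\omega,X)\cong C$ and $\Hom_R(\omega,-)$ is left exact, the inclusion $Z\subseteq P$ is obtained by applying $\Hom_R(\omega,-)$ to $K\subseteq X_0$. Hence it splits too. The assertions on $T$ follow because the pairing is perfect.

(2) A map $h:F_{i-1}\to E_i$ gives the null-homotopic chain map $Dh\in Z$ whose components are $\partial^Eh$ in degree $i-1$, $h\partial^F$ in degree $i$, and zero elsewhere. In the same way, $h':E_{i-1}\to F_i$ gives $Dh'\in Q$. For $\varphi\in P$ and $\psi\in Q$ we have
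\begin{align*}
\langle Dh,\psi\rangle&=(-1)^{i-1}\tr\big((\psi_{i-1}\partial^E-\partial^F\psi_i)h\big),\\
\langle\varphi,Dh'\rangle&=(-1)^{i-1}\tr\big(h'(\varphi_{i-1}\partial^F-\partial^E\varphi_i)\big).
\end{align*}
If $\psi\in T$, then the first expression is zero for all $i$ and $h$, so $\psi$ is a chain map. The second expression is zero for $\varphi\in Z$, so $Dh'\in T$. Every null-homotopic map $E\to F$ is a finite sum of maps of the form $Dh'$.
\end{proof}

\begin{para}\label{para:admissible}
Suppose that for each $0\le i\le c$ we have chosen a basis $\cU_i$ of $F_i$, a basis $\cV_i$ of $E_i$, and a total order on the disjoint union $\cU_i\sqcup\cV_i$. Define
\begin{align*}
P^{\downarrow}&=\text{the span of the }v\otimes u^*\text{ with }u\in\cU_i,\ v\in\cV_i,\ v<u,\ 0\le i\le c,\\
Q^{\downarrow}&=\text{the span of the }u\otimes v^*\text{ with }u\in\cU_i,\ v\in\cV_i,\ u<v,\ 0\le i\le c.
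\end{align*}
The \emph{descending part} of an element of $P$ or $Q$ is its image under the coordinate projection $P\to P^\downarrow$ or $Q\to Q^\downarrow$. We call the choice \emph{admissible} if these projections restrict to isomorphisms $Z\to P^\downarrow$ and $T\to Q^\downarrow$.
\end{para}

\begin{lemma}\label{lem:order}
If the complexes $F$ and $E$ are not isomorphic, then an admissible choice exists.
\end{lemma}

\begin{proof}
Let $\varphi:F\to E$ and $\psi:E\to F$ be chain maps. If $\psi\varphi$ were invertible, then $\varphi(\psi\varphi)^{-1}\psi$ would be a nonzero idempotent endomorphism of $E$, hence the identity by \ref{para:complexes}(3), and $\varphi$ would be an isomorphism. So $\psi\varphi$ is a nonunit of a local ring, and $1-\psi\varphi$ is invertible. Likewise $1-\varphi\psi$ is invertible. As this holds for all $\varphi$ and $\psi$, the chain maps $F\to E$ and $E\to F$ lie in the Jacobson radical of the ring of chain endomorphisms of $F\oplus E$.

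Put $W_i=(F_i\oplus E_i)\otimes_Rk$, and let $A$ be the image of that ring in $\prod_{i=0}^c\End_k(W_i)$. The radical $J$ of the finite dimensional algebra $A$ is nilpotent. It contains the images of $Z$ and $T$, by the previous paragraph and Lemma~\ref{lem:summand}(2). Each term of the filtration
\[
W_i\supseteq JW_i\supseteq J^2W_i\supseteq\cdots
\]
is stable under $A$, and in particular under the projections onto $F_i\otimes k$ and $E_i\otimes k$. So there are bases of $F_i\otimes k$ and $E_i\otimes k$ whose union contains a basis of every $J^rW_i$. Order this union so that elements lying deeper in the filtration are smaller. Then $J$ sends every basis element into the span of strictly smaller ones. Lift the bases to $F_i$ and $E_i$.

By Lemma~\ref{lem:summand}(1), $Z\otimes k$ and $T\otimes k$ are subspaces of $P\otimes k$ and $Q\otimes k$. By construction,
\[
Z\otimes k\subseteq P^\downarrow\otimes k\qquad\text{and}\qquad T\otimes k\subseteq Q^\downarrow\otimes k.
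\]
Every pair $(u,v)\in\cU_i\times\cV_i$ contributes a basis element to exactly one of $P^\downarrow$ and $Q^\downarrow$. Hence
\[
\rank(P^\downarrow)+\rank(Q^\downarrow)=\sum_{i=0}^c b_ig_i=\rank(Z)+\rank(T),
\]
and both inclusions are equalities. Thus $Z\to P^\downarrow$ and $T\to Q^\downarrow$ are maps of free modules that are bijective modulo $\fm$. They are therefore isomorphisms.
\end{proof}

\begin{lemma}\label{lem:block}
Fix an admissible choice, and assume that $F_1\ne0$. Let $u_0$ be the least element of $\cU_0$ and $u_1$ the greatest element of $\cU_1$. Put
\[
E_0'=\bigoplus_{v\in\cV_0,\ v<u_0}Rv,\qquad E_1'=\bigoplus_{v\in\cV_1,\ v>u_1}Rv.
\]
Let $\iota:E_1'\to E_1$ be the inclusion, $p:E_0\to E_0'$ the coordinate projection, and $e'=pe\iota$.
\begin{enumerate}[\rm(1)]
\item There are maps $\beta:E_0'\to E_0$ and $\gamma:E_1\to E_1'$ with
\[
p\beta=1,\qquad e\iota=\beta e',\qquad\gamma\iota=1,\qquad pe=e'\gamma.
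\]
In particular, $\Ker(e')$ and $\coker(e')$ are direct summands of $\Ker(e)$ and $\coker(e)$ respectively.
\item The entries of the row $u_0^*f$ of $f$ annihilate $\Ker(e')$, and the entries of the column $f(u_1)$ annihilate $\coker(e')$.
\end{enumerate}
The same statements hold with the roles of $F$ and $E$ interchanged.
\end{lemma}

\begin{proof}
For $y\in E_0'$ we have $y\otimes u_0^*\in P^\downarrow$. Let $\sigma(y)$ be the unique element of $Z$ with this descending part. The map $\sigma$ is $R$-linear. Set $\beta(y)=\sigma(y)_0(u_0)$; then $p\beta=1$.

For $w\in E_1'$, consider the null-homotopic map $D(w\otimes u_0^*)\in Z$. Its components in degrees $0$ and $1$ are
\[
e(w)\otimes u_0^*\qquad\text{and}\qquad w\otimes u_0^*f,
\]
and the others are zero. The descending part of the first component is $e'(w)\otimes u_0^*$. That of the second is zero, since every basis element of $E_1'$ is greater than every element of $\cU_1$. Hence
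\[
D(w\otimes u_0^*)=\sigma(e'(w)).
\]
Evaluation at $u_0$ gives $e\iota=\beta e'$. Moreover, if $e'(w)=0$, then $w\otimes u_0^*f=0$. This is the first half of (2).

Next, regard $\lambda\in(E_1')^*$ as a functional on $E_1$ that vanishes on the remaining basis elements. Then $u_1\otimes\lambda\in Q^\downarrow$. Let $\tau(\lambda)$ be the unique element of $T$ with this descending part. Since $\tau$ is linear, the equations
\[
\lambda\gamma=u_1^*\,\tau(\lambda)_1,\qquad\lambda\gamma_u=\big(u^*\,\tau(\lambda)_0\big)\big|_{E_0'}\qquad\text{for all }\lambda\in(E_1')^*
\]
define maps $\gamma:E_1\to E_1'$ and $\gamma_u:E_0'\to E_1'$, where $u\in\cU_0$. By the definition of $\tau$ we have $\gamma\iota=1$.

For $\mu\in(E_0')^*$, the null-homotopic map $D(u_1\otimes\mu p)$ lies in $T$ by Lemma~\ref{lem:summand}(2). Its components in degrees $0$ and $1$ are
\[
f(u_1)\otimes\mu p\qquad\text{and}\qquad u_1\otimes\mu pe.
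\]
The descending part of the first is zero, since every basis element of $E_0'$ is less than every element of $\cU_0$. That of the second is $u_1\otimes\mu e'$. Hence $D(u_1\otimes\mu p)=\tau(\mu e')$. Comparing components gives $\mu e'\gamma=\mu pe$ and $\mu e'\gamma_u=u^*(f(u_1))\,\mu$ for all $\mu$. So $e'\gamma=pe$, and $e'\gamma_u$ is multiplication by the entry $u^*(f(u_1))$. This proves (1) and the second half of (2).

We have used only admissibility and the fact that $Z$ and $T$ contain the null-homotopic maps. Both are symmetric in $F$ and $E$, and $E_0,E_1\ne0$ by \ref{para:complexes}(2). The last assertion follows.
\end{proof}

We can now describe the indecomposable pairs.

\begin{theorem}\label{thm:three}
In the situation of {\rm\ref{para:complexes}}, assume that $k$ is algebraically closed. Then one of the following holds, where $n\ge1$ and $a$ is an $n\times n$ matrix with entries in $\fm$.
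\begin{enumerate}[\rm(i)]
\item $M$ is free.
\item There is an exact sequence $0\to R^n\xrightarrow{a}R^n\to M\to0$.
\item There is an exact sequence $0\to\omega^n\xrightarrow{a}\omega^n\to N\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $M$ is not free, so that $F_1\ne0$. No column of $f$ is zero, since $F$ is a minimal resolution. No row of $f$ is zero, since the indecomposable module $M$ has no nonzero free summand.

(1) Suppose that $F\cong E$, and identify the two complexes. Then $Z$ is the local ring of chain endomorphisms of $F$, and $T\subseteq Z$ by Lemma~\ref{lem:summand}(2). So $2\rank(Z)\ge\sum_{i=0}^cb_i^2$. On the other hand, $Z\otimes k$ is a local subalgebra of $\prod_{i=0}^c\End_k(F_i\otimes k)$. Its radical has codimension one because $k$ is algebraically closed, and consists of strictly triangular matrices in suitable bases. Therefore
\[
\sum_{i=0}^cb_i^2\le2\rank(Z)\le2+\sum_{i=0}^cb_i(b_i-1),
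\]
that is, $\sum_{i=0}^cb_i\le2$. By \ref{para:complexes}(2), this gives $c=1$ and $b_0=b_1=1$. Thus (ii) holds.

(2) Suppose that $F\not\cong E$. Make an admissible choice by Lemma~\ref{lem:order}, and use the notation of Lemma~\ref{lem:block}. By that lemma and \ref{para:complexes}(2), the modules $\Ker(e')$ and $\coker(e')$ have finite projective dimension and nonzero annihilators. By \ref{para:known}(3), each is annihilated by a nonzerodivisor. Hence $e'$ is injective, and $E_0'$ and $E_1'$ have the same rank, say $n$.

(2a) Let $n\ge1$. We have $e'\gamma\partial_2^E=pe\partial_2^E=0$, and so $\gamma\partial_2^E=0$. We also have $\partial_0^E\beta e'=\partial_0^Ee\iota=0$. Thus $\partial_0^E\beta$ factors through a map from the torsion module $\coker(e')$ to the free module $E_{-1}$, and so $\partial_0^E\beta=0$. Let $E'$ be the complex $0\to E_1'\xrightarrow{e'}E_0'\to0$. We have shown that $(\iota,\beta):E'\to E$ and $(\gamma,p):E\to E'$ are chain maps, and their composite is the identity of $E'$. By \ref{para:complexes}(3), $E\cong E'$. Since $E\otimes_R\omega\simeq N$, we obtain (iii).

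(2b) Let $n=0$. Then $u_0$ is less than every element of $\cV_0$. Apply Lemma~\ref{lem:block} with $F$ and $E$ interchanged, and let $f':F_1'\to F_0'$ be the resulting block of $f$. Here $F_0'$ is spanned by the $u\in\cU_0$ that are less than all elements of $\cV_0$, and $F_1'$ by the $u\in\cU_1$ that are greater than all elements of $\cV_1$. Since $u_0\in F_0'$ and $f'$ has entries in $\fm$, the direct summand $\coker(f')$ of $M$ is nonzero. Hence $\coker(f')\cong M$. As $f$ is a minimal presentation of $M$, it follows that $F_0'=F_0$ and $F_1'=F_1$. So $f'=f$, all of $\cU_0$ lies below $\cV_0$, and all of $\cU_1$ lies above $\cV_1$.

Consequently we may reorder $\cV_0$ and $\cV_1$ internally, in any way, without changing $P^\downarrow$, $Q^\downarrow$ or $f'$. Any element of $\cV_0$ can thus be made the least, and any element of $\cV_1$ the greatest. Lemma~\ref{lem:block}(2) now shows that the ideal $I$ generated by all entries of $e$ annihilates both $\Ker(f)$ and $M$.

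The module $\Image(e)$ is nonzero, torsion-free and of finite projective dimension. So it is faithful by \ref{para:known}(3), and hence $\ann_R(I)=0$. Since $\Ker(f)$ lies in a free module, we get $\Ker(f)=0$. Now $M$ has finite projective dimension and is annihilated by $I\ne0$. By \ref{para:known}(3) it is torsion, whence $b_0=b_1$. Thus (ii) holds.
\end{proof}

We return to an arbitrary local ring $R$ and prove the main theorem.

\begin{theorem}\label{thm:main}
For $R$-modules $M$ and $N$ with $\Hom_R(M,N)\ne0$, the two conditions below are equivalent.
\begin{enumerate}[\rm(1)]
\item $\injdim_R(\Hom_R(M,N))<\infty$ and $\Ext_R^i(M,N)=0$ for $1\le i\le\max\{1,d-1\}$.
\item $\injdim_R(N)<\infty$, and either $M$ is free, or $\depth(N)=d\ge2$ and $M\cong\Gamma_\fm(M)\oplus R^r$ with $r\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Ext_R^i(\Gamma_\fm(M),N)=0$ for $i<\depth(N)$, so (2) implies (1).

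Assume (1). If $\depth(N)=d\le1$, then (2) follows from \ref{para:known}(2). If $\depth(N)=d\ge2$, then it follows from \ref{para:known}(1), where $r\ge1$ because $\Hom_R(M,N)\ne0$. So let $\depth(N)<d$. It suffices to show that $M$ is free, for then $N$ is a direct summand of $\Hom_R(M,N)$.

The ring $R$ is CM by Theorem~\ref{thm:Bass}. By \cite[$0_{\mathrm{III}}$, (10.3.1)]{EGA}, there is a flat local homomorphism $R\to S$ such that $S$ is a complete Noetherian local ring with maximal ideal $\fm S$ and algebraically closed residue field. Base change to $S$ commutes with Ext, preserves dimension, depth and Bass numbers, and reflects freeness. So we may assume that $R$ is complete and $k$ is algebraically closed.

Replace $N$ by one of its indecomposable summands of depth less than $d$, and $M$ by an arbitrary one of its indecomposable summands. Condition (1) is preserved, and we are in the situation of \ref{para:complexes}. We must show that this $M$ is free. Case (ii) of Theorem~\ref{thm:three} does not occur, since there $\Ext_R^1(M,N)$ is the cokernel of a map $N^n\to N^n$ with image in $\fm N^n$, and so is nonzero.

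Consider case (iii). Put $Y^i=\Ext_R^i(M,\omega)^n$. There is a long exact sequence
\[
\cdots\to Y^i\xrightarrow{a}Y^i\to\Ext_R^i(M,N)\to Y^{i+1}\xrightarrow{a}Y^{i+1}\to\cdots.
\]
Nakayama's lemma gives $Y^i=0$ for $1\le i\le\max\{1,d-1\}$. If $d\ge2$, then $a$ is injective on $Y^d$, because $\Ext_R^{d-1}(M,N)=0$. The module $Y^d$ has finite length, as $\injdim_{R_\fp}(\omega_\fp)<d$ for $\fp\ne\fm$, and $a$ annihilates its socle. So $Y^d=0$. In all cases, then, $\Ext_R^{1\le i\le d}(M,\omega)=0$, and the sequence
\[
0\to Y^0\xrightarrow{a}Y^0\to\Hom_R(M,N)\to0
\]
is exact. The matrix $a$ induces the zero map on $\Ext_R^j(k,Y^0)$. Hence this module embeds in $\Ext_R^j(k,\Hom_R(M,N))$, which vanishes for $j\gg0$. So $\Hom_R(M,\omega)$ has finite injective dimension, and $M$ is free by \ref{para:known}(2) applied to the pair $M,\omega$.
\end{proof}

The first consequence is the answer to \cite[Ques.~2.9]{GT}.

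\begin{corollary}\label{cor:question}
Suppose that $M,N\ne0$ and $\Ext_R^{1\le i\le d}(M,N)=0$. If $\Hom_R(M,N)$ has finite injective dimension, then so does $N$, and $M$ is free.
\end{corollary}

\begin{proof}
By \ref{para:known}(2), we may assume that $\depth(N)<d$. The least $i$ with $\Ext_R^i(M,N)\ne0$ is the grade of $\ann_R(M)$ on $N$, which is at most $\depth(N)$. So $\Hom_R(M,N)\ne0$. Since $\max\{1,d-1\}\le d$, Theorem~\ref{thm:main} applies.
\end{proof}

Taking $N=M$, we remove the hypothesis on $\Ext_R^i(M,R)$ from \cite[Thm.~2.15]{GT}.

\begin{theorem}\label{thm:End}
Assume that $\injdim_R(\Hom_R(M,M))<\infty$. Then $M$ is free if and only if $\Ext_R^i(M,M)=0$ for $1\le i\le\max\{1,d-1\}$.
\end{theorem}

\begin{proof}
Suppose that $M\ne0$ and that the Ext modules vanish. By Theorem~\ref{thm:main}, either $M$ is free, or $\depth(M)=d\ge2$ and $M\cong\Gamma_\fm(M)\oplus R^r$. In the latter case $\Gamma_\fm(M)=0$, so $M$ is again free. The converse is clear.
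\end{proof}

\begin{corollary}\label{cor:global}
Let $M$ be a nonzero finitely generated module over a commutative Noetherian ring $R$, not necessarily local, such that $n=\injdim_R(\Hom_R(M,M))$ is finite. If $\Ext_R^i(M,M)=0$ for $1\le i\le\max\{1,n-1\}$, then $M$ is projective.
\end{corollary}

\begin{proof}
Let $\fp\in\Supp(M)$. The nonzero $R_\fp$-module $\Hom_{R_\fp}(M_\fp,M_\fp)$ has injective dimension at most $n$. By Theorem~\ref{thm:Bass} and \cite[3.1.17]{BH93}, this injective dimension equals $\dim(R_\fp)$. So $M_\fp$ is free by Theorem~\ref{thm:End}.
\end{proof}

The next two examples show that the range in Theorems~\ref{thm:main} and \ref{thm:End} cannot be shortened at either end.

\begin{example}\label{ex:low}
Let $R$ be Gorenstein with $d\ge1$, let $x\in\fm$ be a nonzerodivisor, and put $M=R/xR$. Then $\Hom_R(M,M)\cong M$ has finite injective dimension and $\Ext_R^i(M,M)=0$ for $i\ge2$, but $M$ is not free. So the vanishing of $\Ext^1$ is always needed. For $d=1,2$ this is the whole range.
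\end{example}

\begin{example}\label{ex:Segre}
Let $d\ge3$. We exhibit a Gorenstein local ring $R$ of dimension $d$ and nonfree modules $M$, one of depth $d$ and one of depth $d-1$, with
\[
\Hom_R(M,M)\cong R\qquad\text{and}\qquad\Ext_R^i(M,M)=0\ \text{ for }1\le i\le d-2.
\]
Let $X=\mathbb P^1_k\times\mathbb P^{d-2}_k$, and for $s=0,1,2$ put
\[
L_s=\bigoplus_{t\in\mathbb Z}H^0\big(X,\mathcal O_X(2t+s,(d-1)t)\big).
\]
Thus $L_0$ is the anticanonical ring of $X$, a normal graded domain of dimension $d$. Let $R$ and $M_s$ be the localizations of $L_0$ and $L_s$ at the irrelevant maximal ideal. By the K\"unneth formula, the only nonzero group $H^i(X,\mathcal O_X(2t+s,(d-1)t))$ with $1\le i\le d-2$ occurs for $(s,t,i)=(2,-1,d-2)$. Hence $\depth(R)=\depth(M_1)=d$ and $\depth(M_2)=d-1$. The canonical module of $L_0$ is $L_0(-1)$, so $R$ is Gorenstein.

Let $M=M_s$ with $s\in\{1,2\}$. It is torsion-free of rank one over a normal domain, so $\Hom_R(M,M)\cong R$. It is not free, since the lowest nonzero graded piece of $L_s$ has dimension $s+1$. It is locally free on the punctured spectrum, and the vanishing of Ext follows by a standard depth count. Indeed, suppose that the least $i\ge1$ with $\Ext_R^i(M,M)\ne0$ satisfies $i\le d-2$. With $b_j$ the Betti numbers of $M$, there is an exact sequence
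\[
0\to R\to M^{b_0}\to\cdots\to M^{b_{i-1}}\to\Hom_R(\Omega^iM,M)\to\Ext_R^i(M,M)\to0.
\]
The last module has finite length, the one before it has depth at least $2$, and $\depth(M)\ge i+1$. The depth lemma gives $\depth(R)=i+1<d$, a contradiction.
\end{example}

So $\max\{1,d-1\}$ is the best bound in terms of $d\ge1$, even among modules $N$ of depth less than $d$. We do not know whether it can be refined when the depth of $N$ is smaller than $d-1$.

\begin{question}
If $\depth(N)\le d-2$, can $\max\{1,d-1\}$ be replaced by $\max\{1,\depth(N)\}$ in Theorem~\ref{thm:main}?
\end{question}

\section{Characterizations of Gorenstein rings without vanishing of Ext}

The only property of $\Hom_R(M,M)$ needed to show that $R$ is Gorenstein is that it is an $R$-algebra. Algebras are associative and unital, and the image of $R$ is central.

\begin{para}\label{para:earlier-Gor}
The implication ``$\injdim_R(\Hom_R(M,M))<\infty$ and $M\ne0$ $\Rightarrow$ $R$ is Gorenstein'' was proved in \cite[Prop.~3.1 and Thm.~3.6]{GT} under various additional hypotheses on the vanishing of Ext, on the depth of $\Hom_R(M,M)$, or on the rank and the free locus of $M$. Asgharzadeh \cite[\S8]{As} proved it, among other cases, when $M$ is an ideal or a finite length submodule of the injective hull of $k$. Further cases, in which higher Ext modules are also assumed to have finite injective dimension, are treated in \cite{GP,ZG}.
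\end{para}

\begin{para}\label{para:Bass-class}
Let $L$ be an $R$-module with $\Gid_R(L)<\infty$; this holds in particular if $\injdim_R(L)<\infty$. We need two facts.
\begin{enumerate}[\rm(1)]
\item \cite[Thm.~3.6]{FF07} The completion of $L$ has finite Gorenstein injective dimension over the completion of $R$.
\item \cite[Thm.~4.4]{CFH06} If $R$ has a dualizing complex $D$, then $\RHom_R(D,L)$ has bounded homology, and the evaluation map $\RHom_R(D,L)\otimes_R^{\mathbf L}D\to L$ is an isomorphism in the derived category.
\end{enumerate}
\end{para}

The use of the evaluation map to detect Gorenstein rings goes back to Foxby and Frankild \cite{FF07}, who treated cyclic modules (Theorem~\ref{thm:cyclic}) and homomorphisms of commutative local rings. To handle a noncommutative algebra $\Lambda$, we resolve one tensor factor over $\Lambda$ and the other over $R$.

\begin{proposition}\label{prop:algebra}
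If a nonzero module-finite $R$-algebra $\Lambda$ satisfies $\Gid_R(\Lambda)<\infty$, then $R$ is Gorenstein.
\end{proposition}

\begin{proof}
By \ref{para:Bass-class}(1), we may assume that $R$ is complete. Let $G$ be the minimal free resolution of a dualizing complex of $R$. Then $X=\Hom_R(G,\Lambda)$ is a complex of left $\Lambda$-modules, and the evaluation map $X\otimes_RG\to\Lambda$ is $\Lambda$-linear. By \ref{para:Bass-class}(2), this map is a quasi-isomorphism and $X$ has bounded homology.

Choose a quasi-isomorphism $P\to X$ of complexes of left $\Lambda$-modules, with each $P_i$ projective over $\Lambda$ and $P_i=0$ for $i\ll0$. Since $G$ consists of free $R$-modules and $G_i=0$ for $i\ll0$, the functor $-\otimes_RG$ preserves quasi-isomorphisms. So the composite
\[
P\otimes_RG\longrightarrow X\otimes_RG\longrightarrow\Lambda
\]
is a quasi-isomorphism between bounded below complexes of projective left $\Lambda$-modules. It is therefore a homotopy equivalence, and remains one after applying $-\otimes_Rk$. The K\"unneth formula over $k$ now gives an isomorphism of graded vector spaces
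\[
H(P\otimes_Rk)\otimes_kH(G\otimes_Rk)\cong\Lambda/\fm\Lambda.
\]
The right-hand side is nonzero by Nakayama's lemma, and is concentrated in degree zero. Hence $H(G\otimes_Rk)=G\otimes_Rk$ is concentrated in a single degree. So the dualizing complex is isomorphic to a shift of a nonzero free module. As it has finite injective dimension, so does $R$.
\end{proof}

This yields the answer to \cite[Ques.~2.18]{GT}.

\begin{theorem}\label{thm:Gor}
Each of the following conditions is equivalent to $R$ being Gorenstein.
\begin{enumerate}[\rm(1)]
\item $\injdim_R(\Hom_R(M,M))<\infty$ for some $R$-module $M\ne0$.
\item $\Gid_R(\Hom_R(M,M))<\infty$ for some $R$-module $M\ne0$.
\item $\Gid_R(\Lambda)<\infty$ for some module-finite $R$-algebra $\Lambda\ne0$, not necessarily commutative.
\end{enumerate}
\end{theorem}

\begin{proof}
If $R$ is Gorenstein, then $M=R$ satisfies (1). Clearly (1) implies (2), and (2) implies (3) with $\Lambda=\Hom_R(M,M)$. By Proposition~\ref{prop:algebra}, (3) implies that $R$ is Gorenstein.
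\end{proof}

In small dimension, Theorems~\ref{thm:three} and \ref{thm:Gor} together also restrict the module $M$, with no vanishing of Ext.

\begin{corollary}\label{cor:dim-one}
If $d\le1$ and $\injdim_R(\Hom_R(M,M))<\infty$, then $\projdim_R(M)<\infty$.
\end{corollary}

\begin{proof}
As in the proof of Theorem~\ref{thm:main}, we may assume that $R$ is complete, $k$ is algebraically closed and $M$ is indecomposable. By Theorem~\ref{thm:Gor}, $R$ is Gorenstein. If $\depth(M)=d$, then $\injdim_R(M)<\infty$ by \ref{para:known}(1), and so $\projdim_R(M)<\infty$ by \cite[3.1.25]{BH93}. If $\depth(M)<d$, then Theorem~\ref{thm:three} applies with $N=M$ and $\omega=R$, and each of its three cases gives $\projdim_R(M)\le1$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:dim-one} fails for $d=2$, as \cite[Ex.~2.17]{GT} shows: the maximal ideal of $k[[x,y,z]]/(x^2-yz)$ has a free endomorphism ring and infinite projective dimension.
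\end{remark}

\end{document}
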